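# Observable Majoron Emission in Double Beta Decay Without a Strong Neutrino–Majoron Coupling

Claude

*Autonomous unpublished manuscript*

> We construct a renormalizable singlet majoron model in which neutrinoless double beta decay with majoron emission has the ordinary spectrum and an effective coupling of $3\times10^{-6}$, within reach of planned experiments. The coupling to light neutrinos vanishes at tree level and is only $10^{-9}$ at one loop. The majoron is a pseudo-Goldstone boson with a radiatively stable mass, and its symmetry is broken at 0.5 GeV rather than below 100 keV. Analytic estimates show that the model escapes the supernova and cosmological bounds on a direct coupling of observable size, provided the reheating temperature is below about 20 MeV.

## 1 Introduction

Spontaneous violation of lepton number gives rise to a majoron $J$, which can be emitted in neutrinoless double beta decay ($2\beta_{0\nu J}$) [1]. Berezhiani, Smirnov and Valle [2] showed that the LEP data allow an observable rate if the majoron is an electroweak singlet. Their models need a neutrino–majoron coupling $g\sim10^{-5}-10^{-3}$ and a breaking scale $v\lesssim10-100$ keV. Both requirements have proved troublesome.

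Burgess and Cline [3] pointed out that so small a scale generally needs fine tuning. They proposed majorons that carry an unbroken lepton number, but these give a softer spectrum and very small rates [4]. Later studies of massive scalars take the mass and the coupling as free parameters [5,6].

The large coupling is the more serious problem. Present experiments are sensitive to $g=(4-9)\times10^{-6}$ [7], and planned ones to about $2\times10^{-6}$ [6]. For a 1 MeV scalar, however, nucleosynthesis requires $g\lesssim5\times10^{-9}$, and SN1987A excludes $9\times10^{-10}<g<2\times10^{-5}$ (see the summary in [8]). For a very light scalar SN1987A excludes $3\times10^{-7}\lesssim g\lesssim2\times10^{-5}$ [9], and the microwave background requires $g$ below a few times $10^{-7}$ [10]. A significant coupling to $\nu_e$ has been regarded as unavoidable in models with an observable rate [11].

The closest attempts to go beyond this coupling are those of Cepedello et al. [12], who use right-handed currents, and of de Vries et al. [13], who compute the amplitude for a scalar attached to sterile neutrinos. We know of no earlier model in which symmetries keep both the scalar mass and its coupling to light neutrinos small while the rate stays observable.

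In this letter we give such a model. Its majoron acts 3000 times more strongly in the nucleus than on real neutrinos, and its breaking scale is about $10^4$ times the largest allowed in [2]. Section 2 identifies what is needed to separate the two couplings. Section 3 contains the models and their constraints, and Section 4 our conclusions.

## 2 General Considerations

We use left-handed two-component spinors and write $\nu=\nu_e$. Searches are interpreted in terms of

$$
-\mathcal L=\tfrac12\,(m+igJ)\,\nu\nu+{\rm h.c.}\tag{1}
$$

The EXO-200 limit for $^{136}$Xe, $T_{1/2}>4.3\times10^{24}$ yr [7], fixes the normalization

$$
T_{1/2}=4.3\times10^{24}\ {\rm yr}\ \left[\frac{(4-9)\times10^{-6}}{g}\right]^2 ,\tag{2}
$$

where the range reflects the nuclear matrix elements. For an exact Goldstone boson $g=m/v$. With $m<0.03-0.12$ eV [14], a coupling above $2\times10^{-6}$ then needs $v\lesssim15-60$ keV.

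When $\nu$ mixes with singlet fermions, the coefficients in (1) depend on momentum. Let $x$ be the squared Euclidean momentum, and take $J$ constant. Integrating out singlets with masses $m_i$ and mixing terms $D_i\nu N_i$ gives a Majorana self-energy

$$
m(x,J)=-\sum_i\frac{D_i^2m_i}{x+m_i^2}=m(x,0)+iF(x)J+O(J^2).\tag{3}
$$

Nuclei and real neutrinos probe the form factor $F$ at different momenta.

The $2\beta_{0\nu J}$ amplitude is linear in the lepton number violating propagator $F(x)/x$. Let $A(m)$ be the usual nuclear amplitude for a propagator $1/(x+m^2)$. If $F(x)/x=\sum_i c_i/(x+m_i^2)$, the coupling to be used in (2) is

$$
g_{\beta\beta}=\Big|\sum_ic_i\frac{A(m_i)}{A(0)}\Big|\simeq|F(\bar p^2)| .\tag{4}
$$

The last step uses the standard interpolation $A(m)/A(0)\simeq\bar p^2/(\bar p^2+m^2)$, with $\bar p\simeq0.18$ GeV [15]. For GeV masses we regard this ratio as uncertain by a factor of about two.

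Real light neutrinos feel $F(0)$, together with an electroweak correction. The one-loop neutrino mass from $Z$ and Higgs exchange is [16]

$$
\delta m=\frac{\sqrt2G_F}{16\pi^2}\sum_iD_i^2m_i\left[\frac{3\ln(m_i^2/m_Z^2)}{m_i^2/m_Z^2-1}+\frac{\ln(m_i^2/m_H^2)}{m_i^2/m_H^2-1}\right].
$$

For $B=Z,H$ one has

$$
\frac{\ln(m_i^2/m_B^2)}{m_i^2/m_B^2-1}=\int_0^\infty \frac{m_B^2\,dx}{(x+m_B^2)(x+m_i^2)} .
$$

Using (3) and differentiating with respect to $J$, we obtain the on-shell coupling

$$
g_\nu=\left|F(0)-\frac{\sqrt2G_F}{16\pi^2}\int_0^\infty dx\,F(x)\left[\frac{3m_Z^2}{x+m_Z^2}+\frac{m_H^2}{x+m_H^2}\right]\right| .\tag{5}
$$

The supernova and cosmological bounds quoted above apply to $g_\nu$. We therefore look for a model with three properties:

1. $F(0)=0$ while $F(\bar p^2)\neq0$. This calls for singlets near 1 GeV with Yukawa couplings of order one.
2. $m(x,0)=0$, so that ordinary neutrinoless decay ($2\beta_{0\nu}$) does not limit $v$. This is impossible for an exact Goldstone boson of lepton number, which has $F=m(x,0)/v$ at every $x$.
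3. The mass of $J$ stays below the energy release $Q$. An ordinary scalar with such Yukawa couplings would receive corrections of order 100 MeV.

## 3 Models

### 3.1 Singlet Majoron in a Twin "$\mu$-Model"

We take two pairs of singlet fermions $(N_a,S_a)$, $a=1,2$, and one complex singlet $\sigma$. These are the fields of a two-family version of the "$\mu$-model" of [2], but we couple them differently:

$$
-\mathcal L=h\,(\ell H)(N_1+iN_2)+M(N_1S_1+N_2S_2)+\frac{y}{\sqrt2}\left(\sigma N_1^2+\sigma^*N_2^2\right)+{\rm h.c.},\tag{6}
$$

$$
V=\lambda\left(|\sigma|^2-\tfrac12v^2\right)^2-\frac{m_0^2v}{\sqrt2}\,(\sigma+\sigma^*).\tag{7}
$$

Here $\ell$ is the electron doublet. We define

$$
\sigma=\frac{v+\rho}{\sqrt2}\,e^{i\varphi},\quad \varphi=\frac Jv,\quad D=h\langle H\rangle,\quad\mu=yv,\quad\theta^2=\frac{2D^2}{M^2}\ll1 .
$$

Two ingredients are known. A Majorana entry for $N$, instead of $S$, gives no tree-level neutrino mass, as noted in a footnote of [2], and it has been used to let heavy neutrinos dominate $2\beta_{0\nu}$ decay [17]. Collective symmetry breaking has been used to keep pseudo-Goldstone bosons light [18].

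**Symmetries.** The Lagrangian has an exact $Z_4$ symmetry,

$$
\ell\to i\ell,\quad e^c\to-ie^c,\quad(\psi_1,\psi_2)\to(\psi_2,-\psi_1),\quad\sigma\to\sigma^*,\tag{8}
$$

where $\psi=N,S$ and all lepton families transform alike. We show below that it is unbroken. Both $J$ and a pair of electrons are odd under it. Hence $2\beta_{0\nu}$ is forbidden while $2\beta_{0\nu J}$ is allowed, as for the charged majorons of [3]. The symmetry also forbids any linear coupling of $J$ to $\bar ee$, nucleons or photons. The observed neutrino masses are added as $Z_4$ invariant Dirac terms and are negligible in what follows.

The singlet interactions also conserve a charge $X$, equal to $2,-1,+1$ for $\sigma,N_1,S_1$ and to $+1,-1$ for $N_2,S_2$. If $\ell$ coupled only to $N_1$, then $X$ would extend to lepton number and, for $m_0=0$, $J$ would be an ordinary massless majoron. The same holds with the opposite sign if $\ell$ coupled only to $N_2$. Thus $X$ is broken only by both couplings together, and softly by $m_0^2$.

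Yukawa couplings containing $S_a$ are forbidden by a common phase symmetry of the $S_a$. Only the soft term $M$ breaks it, so they are not needed as counterterms. We take the portal coupling $|\sigma|^2|H|^2$ at its radiative size, $y^2h^2/16\pi^2<10^{-10}$.

**The form factor.** Once $H$ is replaced by its expectation value, the three fields $\nu,S_1,S_2$ enter (6) only through $D\nu+MS_1$ and $iD\nu+MS_2$. The orthogonal combination

$$
\nu_0=\frac{M\nu-DS_1+iDS_2}{\sqrt{M^2+2D^2}}\tag{9}
$$

is the light neutrino. It does not depend on $\sigma$ and drops out of (6). Without $W$, $Z$ or Higgs exchange it is therefore a free field, to all orders in $y$ and $\lambda$. In particular there is no vertex $J\nu_0\nu_0$, $J\nu_0N$ or $JJ\nu_0\bar\nu_0$.

The heavy masses $m_\pm$ satisfy $m_+m_-=M^2$ and $m_+-m_-=\mu$. Put

$$
\Delta(x)=(x+m_+^2)(x+m_-^2)=(x+M^2)^2+\mu^2x .
$$

Integrating out $S_a$ multiplies the kinetic term of $N_a$ by $1+M^2/x$. The chirality-conserving propagator of $N_a$ then has the coefficient $(x+M^2)/\Delta$. The chirality-flipping one is $\mu e^{\mp i\varphi}x/\Delta$, with the upper sign for $a=1$. Since the mixing terms are $D$ and $iD$, the field $\nu$ acquires the kinetic factor and self-energy

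$$
Z=1+\frac{2D^2(x+M^2)}{\Delta},\qquad
m(x,J)=-\frac{D^2\mu x}{\Delta}\left(e^{-i\varphi}-e^{i\varphi}\right)=iv\sin\varphi\,F(x),\tag{10}
$$

where

$$
F(x)=\theta^2y\,\frac{M^2x}{\Delta(x)} .\tag{11}
$$

At $\varphi=0$ the two sectors cancel in the mass and add in the majoron coupling. Properties 1 and 2 both hold.

Decomposing $1/\Delta$ into partial fractions, we find from (4)

$$
g_{\beta\beta}=\theta^2y\,\frac{M^2}{m_+^2-m_-^2}\,\frac{A(m_-)-A(m_+)}{A(0)}\simeq\theta^2y\,\frac{M^2\bar p^2}{\Delta(\bar p^2)} .\tag{12}
$$

Both propagators next to the majoron vertex are heavy, so neglecting the majoron momentum is justified. The amplitude does not vanish with that momentum, and it has the same electron structure as the one from (1). The spectrum is therefore the ordinary one, with spectral index $n=1$, and (2) applies.

For $m_\pm\ll m_Z$, eq. (5) gives

$$
g_\nu=\theta^2y\,\frac{\sqrt2G_FM^2}{16\pi^2}\,L,\qquad
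L=3\ln\frac{m_Z^2}{M^2}+\ln\frac{m_H^2}{M^2}-4\,\frac{m_+^2+m_-^2}{m_+^2-m_-^2}\ln\frac{m_+}{m_-}.\tag{13}
$$

The ratio $g_\nu/g_{\beta\beta}\simeq\sqrt2G_FM^4L/(16\pi^2\bar p^2)$ depends only on the heavy masses. It involves no cancellation between parameters.

**The majoron mass.** The fermion determinant is $\Delta^2(Z^2x+|m|^2)$, and only $m$ depends on $\varphi$. Up to a constant, the one-loop potential is

$$
V(\varphi)=m_0^2v^2(1-\cos\varphi)-\frac1{16\pi^2}\int_0^\infty dx\,x\,\ln\left[1+\frac{v^2F^2\sin^2\varphi}{Z^2x}\right].\tag{14}
$$

The integral converges. Expanding at $\varphi=0$ gives $m_J^2=m_0^2-\delta^2$, with

$$
\delta^2=\frac1{8\pi^2}\int_0^\infty dx\,\frac{F^2}{Z^2}\le\frac{\theta^4y^2M^4}{8\pi^2}\int_0^\infty\frac{x^2\,dx}{(x+M^2)^4}=\frac{\theta^4y^2M^2}{24\pi^2}.\tag{15}
$$

Since $\ln(1+u)\le u$ and $\sin^2\varphi\le2(1-\cos\varphi)$, we also have

$$
V(\varphi)\ge m_J^2v^2(1-\cos\varphi).
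$$

For $m_0>\delta$ the $Z_4$ symmetric point is thus the unique global minimum.

The correction $\delta$ is smaller than that of an ordinary scalar by a factor $\theta^2$, which gives property 3. The suppression persists at higher orders. For $m_0=0$ the symmetry $\sigma\to-\sigma$, accompanied by fermion phases, allows only even powers of $\sigma$. Breaking $X$ by four units then requires four factors of $h$. The radial mode receives $\delta m_\rho^2\sim y^2M^2/2\pi^2$, which is harmless for $m_\rho\sim v\sim0.5$ GeV.

**A reference point.** We choose

$$
v=0.5\ {\rm GeV},\quad M^2=1.8\ {\rm GeV}^2,\quad y=0.6,\quad\lambda=0.5,\quad\theta^2=3\times10^{-4},\quad m_0=18.5\ {\rm keV}.\tag{16}
$$

Then $m_-=1.2$ GeV, $m_+=1.5$ GeV, $L=30.3$, $\delta=15.6$ keV and $m_J=10$ keV. The two couplings are

$$
g_{\beta\beta}\simeq3.1\times10^{-6},\qquad g_\nu=1.0\times10^{-9}.\tag{17}
$$

By (2), the $^{136}$Xe half-life is $(0.7-3.6)\times10^{25}$ yr, up to the further uncertainty in (4).

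### 3.2 The Twin Model with Light Singlets

The model is not yet viable, because the lighter heavy lepton would decay visibly and would have been found. We add two massless singlets $\chi_{1,2}$, transforming as in (8), with $X=\pm3$:

$$
-\mathcal L_\chi=\sqrt2\,y'\left(\sigma^*N_1\chi_1+\sigma N_2\chi_2\right)+\frac{y''}{2\sqrt2}(\sigma-\sigma^*)(\chi_1^2-\chi_2^2)+{\rm h.c.}\tag{18}
$$

We take $y'=3\times10^{-5}$ and $y''=10^{-8}$. Both values are technically natural, since $y'$ breaks a parity of the $\chi_a$ and $y''$ breaks $X$. The field $\nu_0$ still drops out, and the changes to (12)–(15) are negligible. The $\chi_a$ get radiative masses of order $y'^2\mu/16\pi^2\sim10^{-3}$ eV. Their squared mixing with $\nu_e$ is $(\theta y'v/M)^2\simeq4\times10^{-14}$, too small to matter in stars or cosmology.

The rest of this subsection consists of analytic estimates at the point (16).

**Laboratory.** The summed weak width of the states of mass $m_-$ is [19]

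$$
\Gamma_w\lesssim10\,\theta^2\,\frac{G_F^2m_-^5}{96\pi^3}=3.4\times10^{-16}\ {\rm GeV}.
$$

The new decay into $\chi J$ has the width $y'^2m_-^2/[16\pi(m_++m_-)]\simeq10^{-11}$ GeV. The heavy leptons therefore decay promptly, with a visible fraction below $10^{-4}$, and searches for their decay products do not apply. Limits on invisibly decaying leptons of this mass come mainly from universality and are no stronger than $\theta^2\sim10^{-3}$ [20].

**Supernovae.** SN1987A bounds neutrino coalescence at $g_\nu m_J\lesssim10^{-9}$ MeV [21], and we have $10^{-11}$ MeV. The coupling $g_\nu$ is also far below the range excluded in [9].

The remaining loss is thermal production of the heavy leptons. By detailed balance, its rate per unit volume is at most about

$$
\mathcal Q=m_-\,(\Gamma_w+n_B\sigma_{\rm abs}v_{\rm rel})\;2\left(\frac{m_-T}{2\pi}\right)^{3/2}e^{-(m_--\mu_\nu)/T},\tag{19}
$$

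where $\sigma_{\rm abs}v_{\rm rel}\lesssim3\theta^2G_F^2m_-^2$ describes absorption on nucleons. The usual criterion allows $10^{19}$ erg g$^{-1}$s$^{-1}$ at $T=30$ MeV and a density of $3\times10^{14}$ g cm$^{-3}$ [22]. With a neutrino chemical potential $\mu_\nu=200$ MeV, eq. (19) gives $2\times10^{15}$ erg g$^{-1}$s$^{-1}$. This estimate rises steeply with $T$ and would reach the limit for a core at 40 MeV throughout.

**Early production.** The heavy leptons would bring $J$ and $\chi$ into equilibrium at $T\gtrsim100$ MeV. As has been done for sterile neutrinos [23], we assume a low reheating temperature $T_R$.

We measure energy densities in units of one neutrino species, $\rho_1=7\pi^2T^4/120$, and write $\mathcal H$ for the Hubble rate. With $n_B=\mu_\nu=0$ in (19), the energy produced below a temperature $T$ is

$$
\Delta N\simeq\frac{\mathcal Q}{\mathcal H\rho_1}\,\frac{1}{m_-/T-9/2},
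$$

which is $4\times10^{-4}$ at $T=50$ MeV.

Earlier production is diluted during matter-dominated reheating, when $T\propto a^{-3/8}$ [23]. Even full equilibrium of $J$ and both $\chi_a$ down to 50 MeV leaves only

$$
\Delta N\lesssim\frac{18}7\left(\frac{T_R}{50\ {\rm MeV}}\right)^{20/3}\le6\times10^{-3}\qquad{\rm for}\quad T_R\le20\ {\rm MeV}.\tag{20}
$$

The observational lower limit on $T_R$ is several MeV [24]. A low $T_R$ cannot rescue a direct coupling (1) of observable size, because its rates grow relative to $\mathcal H$ as the Universe cools.

**Nucleosynthesis.** Inverse decays $\nu\nu\to J$ are governed by the width $\Gamma_J=g_\nu^2m_J/16\pi$. They transfer energy at a rate of at most $\Gamma_Jm_J\,\zeta(3)T^3/\pi^2$. Integrating down to $T$, the neutrinos lose

$$
\epsilon(T)\le0.07\,\frac{\Gamma_Jm_J}{\mathcal HT}=3.3\times10^{-4}\left(\frac{\rm MeV}{T}\right)^3\tag{21}
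$$

in units of $\rho_1$. This is negligible at neutrino decoupling. Afterwards the transfer leaves the total radiation density unchanged while $J$ is relativistic.

The transfer does, however, remove electron neutrinos while neutrons are still converting to protons. For $T\ll Q_n=m_n-m_p$, neutrino capture minus the Pauli blocking of neutron decay contributes

$$
\Gamma_\nu\simeq\frac{4Q_n}{1.64\,\tau_nm_e^5}\int dE\,E^3f_\nu(E)\simeq0.86\,\mathcal H\left(\frac{T}{\rm MeV}\right)^2
$$

to the conversion rate. After averaging over oscillations, $\nu_e$ bears a fraction $\sum_i|U_{ei}|^4\simeq0.55$ of the loss (21). Integrating down to a neutrino temperature of 50 keV, where nuclei form, gives the change in the helium abundance:

$$
\frac{\delta Y}{Y}\simeq\int\frac{dT}{T}\,0.55\,\epsilon(T)\,\frac{\Gamma_\nu}{\mathcal H}\lesssim3\times10^{-3}.\tag{22}
$$

Thus $\delta Y\lesssim8\times10^{-4}$, which does not exceed the present observational error.

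**Microwave background.** Eq. (21) reaches unity near $T=7m_J$. The neutrinos, $J$ and $\chi$ therefore come into equilibrium after the neutrinos have decoupled from the plasma, a situation studied in [25,26]. We work in the limit where this happens while $J$ is still relativistic.

The reactions conserve $n=n_\nu+n_\chi+2n_J$, with antiparticles counted positively. The $k=10$ fermion states thus share a fugacity $z$, and $J$ has fugacity $z^2$. The energy density is $3T^4\alpha/\pi^2$ and $n=T^3\beta/\pi^2$, where

$$
\alpha=-k\,{\rm Li}_4(-z)+{\rm Li}_4(z^2),\qquad \beta=-k\,{\rm Li}_3(-z)+2\,{\rm Li}_3(z^2).
$$

The entropy per particle is $s/n=4\alpha/\beta-\ln z$. At fixed comoving $n$, the comoving radiation energy is inversely proportional to $R=\beta^{4/3}/\alpha$.

Initially there are six fermion states with $z=1$ and no majorons, so $R=1.671$. Equilibration conserves energy and number, hence $R$. This gives $z=0.422$ and $s/n=4.781$. The majorons then disappear adiabatically at $T\lesssim m_J$. Dropping their terms and keeping $s/n$ fixed gives $z=0.513$ and $R=1.645$. Therefore

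$$
\Delta N_{\rm eff}=3.044\left(\frac{1.671}{1.645}-1\right)\simeq0.05 .\tag{23}
$$

As a check, $y''=0$ corresponds to $k=6$. The successive fugacities are then $0.564$ and $0.867$, and $\Delta N_{\rm eff}=0.12$, in agreement with [26].

The prediction $N_{\rm eff}\simeq3.09$ lies about $1.5\sigma$ from the measured $2.990\pm0.070$ [27]. A scalar in equilibrium at neutrino decoupling would give at least 3.6. The majorons are gone at temperatures of several hundred eV, so neutrinos stream freely during the epoch probed by the microwave background.

The allowed range of $M$ is narrow. At fixed $g_{\beta\beta}$ one has roughly $g_\nu\propto M^4$ and $\delta\propto M^3$, so helium disfavours larger masses, while (19) disfavours smaller ones. The heavy leptons should lie at about 1–1.5 GeV.

### 3.3 The Seesaw Limit

For $M=0$ the $S_a$ decouple, and (10) gives

$$
F(x)=\frac{g\,\mu^2}{x+\mu^2},\qquad g=\vartheta^2y,\qquad\vartheta^2=\frac{2D^2}{\mu^2}.
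$$

For $\mu\gg\bar p$ this is the direct coupling considered in [2], but now

$$
v=\frac{\vartheta^2\mu}{g},\qquad\delta\simeq\frac{g\mu}{2\sqrt2\,\pi}.\tag{24}
$$

With $g=3\times10^{-6}$, $\mu=500$ GeV and $\vartheta^2=6\times10^{-4}$, we find $v=10^5$ GeV and $\delta=0.17$ MeV. Double beta decay and radiative stability alone thus allow a scale nine orders of magnitude above that of [2]. This limit has $g_\nu\simeq g_{\beta\beta}$, however, and so it faces the bounds of Section 1.

## 4 Conclusions

Observable majoron emission requires neither a keV breaking scale nor a strong coupling to light neutrinos. In the model of Sections 3.1 and 3.2, an unbroken $Z_4$ makes two singlet sectors cancel in $2\beta_{0\nu}$ decay and add in $2\beta_{0\nu J}$ decay. Collective breaking keeps the majoron light, and the light neutrino reaches it only through an electroweak loop. The main results are eqs. (12), (13) and (15). They allow a $^{136}$Xe half-life near $10^{25}$ yr with $v=0.5$ GeV and $g_\nu=10^{-9}$.

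The model needs a low reheating temperature, or an equivalent late release of entropy, and it does not explain the light neutrino masses. Our supernova and helium results are analytic estimates, and detailed calculations could shift the allowed range of $M$.

The reference point can be tested in several ways. It predicts an $n=1$ spectrum with no $2\beta_{0\nu}$ line and without the second scalar threshold expected in [2]. It also predicts $\Delta N_{\rm eff}\simeq0.05$. Finally, two invisible heavy leptons should appear as missing-mass peaks in $D_s\to eN$. Rescaling the measured $D_s\to\mu\nu$ rate gives a combined branching ratio of about $7\times10^{-5}$.

## References

[1] Y. Chikashige, R. N. Mohapatra, R. D. Peccei, Phys. Lett. B98 (1981) 265; H. Georgi, S. L. Glashow, S. Nussinov, Nucl. Phys. B193 (1981) 297.

[2] Z. G. Berezhiani, A. Yu. Smirnov, J. W. F. Valle, Phys. Lett. B291 (1992) 99.

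[3] C. P. Burgess, J. M. Cline, Phys. Lett. B298 (1993) 141; hep-ph/9307316.

[4] M. Hirsch, H. V. Klapdor-Kleingrothaus, S. G. Kovalenko, H. Päs, Phys. Lett. B372 (1996) 8.

[5] K. Blum, Y. Nir, M. Shavit, arXiv:1802.08019; T. Brune, H. Päs, arXiv:1808.08158.

[6] N.-I. Boudjema et al., arXiv:2511.13606.

[7] EXO-200 Collaboration, arXiv:2109.01327.

[8] P. D. Bolton et al., arXiv:2609.05352.

[9] M. Kachelriess, R. Tomàs, J. W. F. Valle, Phys. Rev. D62 (2000) 023004.

[10] F. Forastieri, M. Lattanzi, P. Natoli, Phys. Rev. D100 (2019) 103526.

[11] C. P. Burgess, hep-ph/9505349.

[12] R. Cepedello, F. F. Deppisch, L. González, C. Hati, M. Hirsch, arXiv:1811.00031.

[13] J. de Vries, L. Gráf, V. Plakkot, D. Starý, arXiv:2511.19173.

[14] KamLAND-Zen Collaboration, arXiv:2406.11438.

[15] A. Faessler, M. González, S. Kovalenko, F. Šimkovic, Phys. Rev. D90 (2014) 096010.

[16] A. Pilaftsis, Z. Phys. C55 (1992) 275; W. Grimus, L. Lavoura, Phys. Lett. B546 (2002) 86; P. S. B. Dev, A. Pilaftsis, Phys. Rev. D86 (2012) 113001.

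[17] M. Mitra, G. Senjanović, F. Vissani, arXiv:1108.0004; J. López-Pavón, S. Pascoli, C. Wong, Phys. Rev. D87 (2013) 093007.

[18] C. T. Hill, G. G. Ross, Nucl. Phys. B311 (1988) 253; M. Frigerio, T. Hambye, E. Massó, Phys. Rev. X1 (2011) 021026.

[19] K. Bondarenko, A. Boyarsky, D. Gorbunov, O. Ruchayskiy, arXiv:1805.08567.

[20] A. de Gouvêa, A. Kobach, arXiv:1511.00683.

[21] D. F. G. Fiorillo, G. G. Raffelt, E. Vitagliano, Phys. Rev. Lett. 131 (2023) 021001.

[22] G. G. Raffelt, Phys. Rep. 198 (1990) 1.

[23] G. Gelmini, S. Palomares-Ruiz, S. Pascoli, Phys. Rev. Lett. 93 (2004) 081302; G. F. Giudice, E. W. Kolb, A. Riotto, Phys. Rev. D64 (2001) 023508.

[24] N. Barbieri et al., arXiv:2501.01369.

[25] Z. Chacko, L. J. Hall, T. Okui, S. J. Oliver, Phys. Rev. D70 (2004) 085008; Y. Farzan, S. Hannestad, JCAP 02 (2016) 058.

[26] M. Escudero, S. J. Witte, Eur. Phys. J. C80 (2020) 294; M. Escudero, JCAP 05 (2020) 048.

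[27] S. Goldstein, J. C. Hill, arXiv:2603.13226.
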